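# The Strangest Weak Values of Sequential Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how negative the mean product of the pointer readings can be when $n$ projection operators are weakly measured in succession. For a post-selection of rank $r$ which succeeds with probability $p$, the sharp lower bound is $-c_{\min(n,r)}/p$, where $c_0=0$ and $c_{j+1}=(1+c_j)^2/[8(1-c_j)]$. The proof rests on a function of the spectrum which no Jordan product with a projection operator can increase. Without post-selection, the minimum in dimension $d$ is $-c_{\min(n,d)-1}$. This settles the conjecture of Abbott, Silva, Wechs, Brunner and Branciard that the minimum is always $-1/8$. The conjecture holds for a spin $1/2$ and fails whenever $n,d\ge3$, and the optimal universal constant is $-1/3$. Hardy's setting and spin systems serve as examples.

## 1. Introduction

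A weak measurement can move a pointer, on average, to a position which no eigenvalue of the measured observable accounts for [1]. For a projection operator the position may be negative. Such "negative probabilities" occur in the analysis of Hardy's paradox [2, 3] and give proofs of contextuality [4]. It is therefore natural to ask how negative they can be.

For a pre-selected state $|\psi\rangle$ and a post-selected state $|\phi\rangle$, the weak value of an operator $A$ is

$$
{}_\phi\langle A\rangle^w_\psi=\frac{\langle\phi|A|\psi\rangle}{\langle\phi|\psi\rangle}.
$$

Hosoya and Shikano [3] fixed the success probability $p=|\langle\phi|\psi\rangle|^2=\cos^2\xi$ and considered a rank-one projection operator at an angle $\theta$ from $|\psi\rangle$. For real overlaps they found the most negative weak value to be $\cos(\theta+\xi)\cos\theta/\cos\xi$. Its minimum over $\theta$ is

$$
-\frac{1-\sqrt p}{2\sqrt p}.\tag{1}
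$$

When several observables are weakly measured in succession, the role of the pointer shift is taken by the mean product of the pointer readings [5, 6, 7]. Abbott, Silva, Wechs, Brunner and Branciard [8] showed that this product can be negative even without post-selection, and the effect has been observed [9]. They proved that the minimum for two projection operators is $-1/8$, which is also the known bound on two-time quasi-probabilities [10]. From a numerical search with up to five projection operators, they conjectured the same bound for every length.

Two related problems have been solved. Strang [11] found the sharp bounds on the extreme eigenvalues of a single Jordan product $(AB+BA)/2$, which corresponds to one weak measurement. The range of the trace of a single ordered product of states is also known [12, 13]. The pointers, however, record a sum over exponentially many orderings, and these results do not give its range.

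In this paper we find the sharp bound for every number of measurements, every rank of the post-selection and every finite dimension. It is expressed by the numbers

$$
c_0=0,\qquad c_{j+1}=\frac{(1+c_j)^2}{8(1-c_j)};\qquad c_1=\frac18,\quad c_2=\frac{81}{448},\quad c_3=\frac{279841}{1315328}.\tag{2}
$$

For a post-selection of rank $r$, each of the first $r$ measurements lowers the bound, and no further measurement does. For pure pre- and post-selected states with $p\le1/2$, two measurements replace (1) by $-1/(8p)$, and no longer sequence does better.

Section 2 describes the quantity which the pointers record. In Sect. 3 we derive a consistency condition on the eigenvalues of nested Jordan products. Section 4 uses it to obtain the most negative weak value. We apply the result to Hardy's setting in Sect. 5 and to spin systems in Sect. 6, where the conjecture is settled. Section 7 is a summary.

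## 2. Weak Values of a Sequence of Observables

The Hilbert space has finite dimension $d\ge2$. A state $\rho$ is pre-selected, and observables $A_1,\dots,A_n$ with $0\le A_j\le1$ are measured in this order. A projection operator $E$ then describes the post-selection. We put

$$
J_A(X):=\frac{AX+XA}{2},\qquad Y_n:=J_{A_n}\cdots J_{A_1}(\rho).
$$

Each observable is coupled to its own pointer, whose initial wave function $f$ is real and even and has finite variance. The reading $x$ has the Kraus operator $f(x-A)$. For eigenvalues $\alpha,\beta$ of $A$, the function $f(x-\alpha)f(x-\beta)$ is symmetric about $(\alpha+\beta)/2$. Taking matrix elements in the eigenbasis of $A$, we therefore find

$$
\int x\,f(x-A)Xf(x-A)\,dx=\int|\hat f(k)|^2\,e^{-ikA}J_A(X)e^{ikA}\,dk,\tag{3}
$$

where $\hat f$ is the normalized Fourier transform. In the weak limit $|\hat f|^2$ concentrates at $k=0$. The mean of the product $x_1\cdots x_n$ over the post-selected runs then becomes [5, 6, 7]

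$$
w_n:=\frac{\operatorname{Tr}EY_n}{p},\qquad p:=\operatorname{Tr}E\rho>0 .
$$

We call $w_n$ the *pointer weak value*. For pure pre- and post-selected states it reads

$$
w_n=2^{-n}\sum_{T\subset\{1,\dots,n\}}{}_\phi\langle A_T\rangle^w_\psi\;\big({}_\phi\langle A_{T^c}\rangle^w_\psi\big)^*,
$$

where $A_T$ is the time-ordered product of the $A_j$ with $j\in T$. In particular, $w_1$ is the real part of the ordinary weak value.

Our lower bounds on $\operatorname{Tr}EY_n$ for general $n$ will depend only on $n$ and the spectrum of $E$. Such bounds hold at *every* coupling strength, with $p$ the actual success probability. Indeed, $J_A(UXU^\dagger)=UJ_{U^\dagger AU}(X)U^\dagger$, so all the unitary operators in (3) can be moved onto $E$ before averaging over the variables $k$. Unitary evolution between the measurements is absorbed in the same way.

We shall use three elementary properties of $J_A$.

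- It satisfies $\operatorname{Tr}BJ_A(X)=\operatorname{Tr}J_A(B)X$.
- It does not increase the trace norm, since $\|A\|\le1$.
- If $P$ is a projection operator and $\gamma=\|P\psi\|$, the nonzero eigenvalues of $J_P(|\psi\rangle\langle\psi|)$ are simple and are among

$$
\frac{\gamma(1+\gamma)}2,\qquad-\frac{\gamma(1-\gamma)}2 .\tag{4}
$$

The last property is a calculation in the span of $\psi$ and $P\psi$.

## 3. Consistency Condition for the Negative Eigenvalues

Equation (4) shows that creating a negative eigenvalue uses up part of a positive one. We are going to assign to each Hermitian operator the total positive weight needed to create its spectrum in such two-level steps. We then show that no projection operator, of any rank, can increase this quantity.

### 3.1. The Cost of One Negative Eigenvalue

For $y,z\ge0$ define

$$
K_z(y):=\max_{0\le\gamma\le1}4\gamma\big[(1+\gamma)z+(1-\gamma)y\big]=
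\begin{cases}\dfrac{(y+z)^2}{y-z},&y>3z,\\[2mm] 8z,&y\le3z.\end{cases}\tag{5}
$$

We write $K_zK_\sigma(y)$ for $K_z(K_\sigma(y))$. The function is continuous and nondecreasing in both variables, and $K_0(y)=y$. The maximizing $\gamma$ can be taken in $[1/2,1]$. Hence, for $\delta\ge0$,

$$
K_z(y)\ge y,\qquad K_z(y+\delta)\le K_z(y)+\delta,\qquad K_{z+\delta}(y)\ge K_z(y)+3\delta .\tag{6}
$$

For $y>3z$ both partial derivatives are positive, and

$$
\partial_yK_z(y)=\frac{(y+z)(y-3z)}{(y-z)^2},\qquad
\zeta(z,y):=\frac{\partial_yK_z(y)}{\partial_zK_z(y)}=\frac{y-3z}{3y-z}.
$$

For $\kappa>0$ and $0\le z\le\kappa/8$, let $L_\kappa(z)$ be the largest $y$ with $K_z(y)\le\kappa$. Explicitly,

$$
z=\kappa\,\frac{\gamma(1-\gamma)}2,\qquad L_\kappa(z)=\kappa\,\frac{\gamma(1+\gamma)}2,\qquad \frac12\le\gamma\le1,\tag{7}
$$

which is the curve (4) scaled by $\kappa$. For $z<\kappa/8$ we have $L_\kappa(z)>3z$ and $L_\kappa'(z)=-1/\zeta(z,L_\kappa(z))$. Taking $\kappa=K_z(y)$ in (7) and comparing with (5), we obtain

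$$
ay+bz\le\tfrac18K_a(b)\,K_z(y)\qquad(a,b,y,z\ge0).\tag{8}
$$

The next fact controls the order in which the costs are composed.

**Fact 1.** *Let $0\le\sigma\le z$.*

*(a) If $y>3z$, then $\zeta(z,K_\sigma(y))\,\partial_yK_\sigma(y)\ge\zeta(z,y)$.*

*(b) If $z\le z'$, $y\ge3z$ and $K_{z'}(y')\le K_z(y)$, then $K_{z'}K_\sigma(y')\le K_zK_\sigma(y)$.*

*(c) $K_zK_\sigma(y)\le K_\sigma K_z(y)$ for all $y\ge0$.*

*Proof.* (a) Put $u=K_\sigma(y)\ge y$. The derivative

$$
\partial_z\log\zeta(z,y)=-\frac{8}{(1-3z/y)(3y-z)}
$$

increases with $y$, so $\zeta(z,u)/\zeta(z,y)$ is nondecreasing in $z$. It suffices to take $z=\sigma$ and, by homogeneity, $y=1$. Then $\sigma<1/3$ and $\zeta(\sigma,u)=(1-\sigma+4\sigma^2)/(3+5\sigma+4\sigma^2)$. The assertion follows from

$$
(1-\sigma+4\sigma^2)(1+\sigma)(3-\sigma)-(3+5\sigma+4\sigma^2)(1-\sigma)^2=4\sigma^2(3+3\sigma-2\sigma^2)\ge0 .
$$

(b) Let $\kappa=K_z(y)$. If $\kappa=0$, all the variables vanish. Otherwise $z'\le\kappa/8$, $y=L_\kappa(z)$ and $y'\le L_\kappa(z')$. For $z<x<z'$ and $L=L_\kappa(x)$, the derivative of $K_xK_\sigma(L_\kappa(x))$ with respect to $x$ is a positive multiple of

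$$
1-\frac{\zeta(x,K_\sigma(L))\,\partial_yK_\sigma(L)}{\zeta(x,L)} .
$$

This is nonpositive by (a). Hence $K_{z'}K_\sigma(y')\le K_{z'}K_\sigma(L_\kappa(z'))\le K_zK_\sigma(y)$.

(c) We may assume $\kappa=K_z(y)>0$. Applying (b) to the equality $K_z(y)=K_\sigma(L_\kappa(\sigma))$ gives $K_zK_\sigma(y)\le K_\sigma K_\sigma(L_\kappa(\sigma))=K_\sigma(\kappa)$. ∎

### 3.2. An Inequality for Interlacing Numbers

The hypotheses in this subsection will come from a trace and a determinant. We first treat the case which corresponds to three levels.

**Fact 2.** *Let $0\le t\le z\le a<s\le y/3$ and $y'\ge0$. Suppose that*

$$
y'-t-a+3s\le y-z,\qquad s(s-z)(y+s)\le4(s-t)(s-a)(y'+s).\tag{9}
$$

*Then $K_aK_t(y')\le K_z(y)$.*

*Proof.* Increasing $y'$ preserves the second condition and strengthens the conclusion. We may thus assume equality in the first. Put

$$
m=y'-t,\qquad D=3s,\qquad \Delta=y-z=m-a+D,\qquad\kappa=K_z(y).
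$$

Since $y\ge D$, we have $m\ge a-z\ge0$. Moreover,

$$
(y+s)(s-z)-(m+4s)(s-a)=(a-z)(m+3s+z)\ge0 .
$$

Together with (9) and $(s-t)(y'+s)=s^2+ms-y't$, this yields $4y't\le mD$. We can therefore write $4y't=mg$ with $0\le g\le D$. If $m=0$, then $y'=t=0$ and we take $g=0$.

Let $u=m+g$. For $m>0$ this equals $(y'+t)^2/(y'-t)$, which is the maximum in the definition of $K_t(y')$ extended to all real $\gamma$. Thus $K_t(y')\le u$ in all cases, and it suffices to prove either $K_a(u)\le\kappa$ or the conclusion itself.

We insert the identity $4(s-z)(y+s)=(2s+\Delta)^2-\kappa\Delta$ into (9) and use

$$
(2s+\Delta)^2-16(s-a)(s+m)-8a\Delta=(D-3a-m)^2 .
$$

The result is

$$
(\kappa-8a)\Delta\ge(D-3a-m)^2+4mg\Big(1-\frac{3a}D\Big).\tag{10}
$$

Hence $\kappa\ge8a$, which settles the case $u\le3a$.

Let $u>3a$ and put $h=D-g\ge0$. Then $\Delta=u-a+h$, and the right hand side of (10) equals $(u-3a+h)^2-4mh(1-3a/D)$. Since $K_a(u)-8a=(u-3a)^2/(u-a)$, we obtain

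$$
\big(\kappa-K_a(u)\big)\Delta\ge h\left[D+\frac{12am}{D}-3m-a-\frac{4a^2}{u-a}\right].\tag{11}
$$

There are three cases.

1. Let $m\le3a$. The expression $D+12am/D-3m-3a$ is affine in $m$. It equals $D-3a>0$ at $m=0$ and $(D-6a)^2/D\ge0$ at $m=3a$. Since $4a^2/(u-a)\le2a$, the bracket in (11) is nonnegative.

2. Let $m>3a$ and $D\le D_0:=4am/(m-a)$. Then $D_0\le6a\le\sqrt{12am}$, so $D+12am/D\ge D_0+3(m-a)$. The bracket is at least $4a^2/(m-a)-4a^2/(u-a)\ge0$.

3. Let $m>3a$ and $D>D_0$. As $y'\ge m$,
$$
y=y'-a+D+(z-t)\ge y'-a+\frac{4ay'}{y'-a}=K_a(y').
$$
Fact 1(c) then gives $\kappa\ge K_tK_a(y')\ge K_aK_t(y')$ directly. ∎

The general case can be reduced to this one.

**Fact 3.** *Let $0\le z_1\le z_1'\le z_2\le\dots\le z_N\le z_N'<s\le y/3$ and $y'\ge0$. Suppose that*

$$
y'-\sum_iz_i'+3s\le y-\sum_iz_i,\qquad (y+s)\prod_i(s-z_i)\le4(y'+s)\prod_i(s-z_i').\tag{12}
$$

*Then $K_{z_N'}\cdots K_{z_1'}(y')\le K_{z_N}\cdots K_{z_1}(y)$.*

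*Proof.* Put $u_0=y$, $u_i=K_{z_i}(u_{i-1})$ and $G=u_N$. All the $u_i$ are at least $3s$, so $G_i:=\partial G/\partial z_i>0$. The chain rule and Fact 1(a) give

$$
\frac{G_{i+1}}{G_i}=\frac{\zeta(z_i,u_{i-1})}{\zeta(z_{i+1},u_i)\,\partial_yK_{z_i}(u_{i-1})}
\le\frac{\zeta(z_i,u_{i-1})}{\zeta(z_{i+1},u_{i-1})}
\le\frac{u_{i-1}-3z_i}{u_{i-1}-3z_{i+1}}\le\frac{s-z_i}{s-z_{i+1}} .
$$

Thus $(s-z_i)G_i$ is nonincreasing in $i$.

Set $z_0'=0$. Let $i$ be the smallest index with $z_i>z'_{i-1}$, and $j$ the largest with $z_j<z_j'$. If both exist and $i<j$, we lower $z_i$ at the speed $s-z_i$ and raise $z_j$ at the speed $s-z_j$, until $z_i=z_{i-1}'$ or $z_j=z_j'$.

This motion preserves the interlacing and the product $\prod_l(s-z_l)$, and it does not increase $\sum_lz_l$. Hence (12) is preserved. By the first paragraph, $G$ does not increase. Each such move raises the index $i$ or lowers the index $j$. After finitely many moves there is therefore an index $k$ with

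$$
z_l=z_{l-1}'\quad(l<k),\qquad z_l=z_l'\quad(l>k).
$$

It suffices to treat this configuration. Put $t=z_{k-1}'$, $z=z_k$ and $a=z_k'$. After the common terms and factors are cancelled, (12) becomes (9). Fact 2 gives $K_aK_t(y')\le K_z(y)$.

Let $\Sigma=K_{z'_{k-2}}\cdots K_{z_1'}$, which is the identity if $k\le2$. Repeated use of Fact 1(c) and of Fact 1(b) gives, respectively, the two inequalities

$$
K_aK_t\Sigma(y')\le K_a\Sigma K_t(y')\le K_z\Sigma(y).
$$

Applying the common maps $K_{z_l}$ with $l>k$ to both ends completes the proof. ∎

### 3.3. The Consistency Condition

Let $X$ be Hermitian with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$. Write $\lambda^\pm=\max(\pm\lambda,0)$ and define

$$
y=\sum_i\lambda_i^+,\qquad z_i=\lambda_i^-,\qquad C(X):=K_{z_d}\cdots K_{z_1}(y).
$$

The function $C$ is continuous, and $C(\rho)=1$ for every state $\rho$.

**Fact 4.** *For every Hermitian operator $X$ and every projection operator $P$,*

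$$
C(J_P(X))\le C(X).\qquad\text{(CONSISTENCY)}
$$

*Proof.* For a unit vector $q$, the map $J_{1-|q\rangle\langle q|}$ halves the off-diagonal elements in the row and column of $q$ and deletes the diagonal element. Choose an orthonormal basis of $\ker P$ which diagonalizes the compression of $X$ to $\ker P$. Applying these maps for all the basis vectors in succession turns $X$ into $J_P(X)$. It is therefore enough to treat $P=1-|q\rangle\langle q|$.

Let $X'=J_P(X)$, and mark its spectral data by primes. Define $s$ by $\langle q|X|q\rangle=3s$. With $q$ as the last basis vector,

$$
X'+s=S(X+s)S,\qquad S=\operatorname{diag}(1,\dots,1,\tfrac12).\tag{13}
$$

Ostrowski's theorem [14, Theorem 4.5.9] states that a congruence by an invertible $S$ multiplies each ordered eigenvalue by a number between the extreme eigenvalues of $SS^\dagger$. Hence

$$
\lambda_i'+s=\theta_i(\lambda_i+s),\qquad\tfrac14\le\theta_i\le1 .\tag{14}
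$$

Since $X$ and $X'$ have the same compression to $q^\perp$, Cauchy's interlacing theorem also gives $\lambda_i'\ge\lambda_{i+1}$.

*The case $s\le0$.* Equation (14) implies $\delta_i:=z_i-z_i'\ge0$. The trace norm does not increase, so $y'\le y+\sum_i\delta_i$. By (6) and induction on $i$,

$$
K_{z_i'}\cdots K_{z_1'}(y')\le K_{z_i}\cdots K_{z_1}(y)+\sum_{j>i}\delta_j .
$$

For $i=d$ this is the assertion.

*The case $s>0$.* By continuity we may assume that $X+s$ is invertible. The determinant of (13) then gives $\prod_i\theta_i=1/4$. Note that $y\ge\lambda_1\ge3s$. Let $N\ge1$ be the number of eigenvalues of $X$ above $-s$. By (14),

$$
-s<\lambda_i'\le\lambda_i\quad(i\le N),\qquad\lambda_i\le\lambda_i'<-s\quad(i>N).
$$

The numbers $z_i,z_i'$ with $i\le N$ thus interlace as in Fact 3. The first condition in (12) follows from

$$
3s=\operatorname{Tr}(X-X')\le\sum_{i\le N}(\lambda_i-\lambda_i').
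$$

The second follows from

$$
4\ge\prod_{i\le N}\frac{s+\lambda_i}{s+\lambda_i'}
=\prod_{i\le N}\frac{s+\lambda_i^+}{s+\lambda_i'^+}\prod_{i\le N}\frac{s-z_i}{s-z_i'}
\ge\frac{s+y}{s+y'}\prod_{i\le N}\frac{s-z_i}{s-z_i'} .
$$

In the last step we used $(s+\lambda_i^+)/(s+\lambda_i'^+)\ge1+(\lambda_i^+-\lambda_i'^+)/(s+y')\ge1$.

Fact 3 gives $K_{z_N'}\cdots K_{z_1'}(y')\le K_{z_N}\cdots K_{z_1}(y)$. For $i>N$ we have $z_i'\le z_i$, so the remaining maps preserve the inequality. ∎

## 4. The Most Negative Weak Value

### 4.1. A Given Post-selection

We can now solve the problem for any final observable which is not positive definite. This includes all unsharp post-selections which reject at least one state.

**Fact 5 (main result).** *Let $B$ be Hermitian with eigenvalues $b_1\ge\dots\ge b_d$, where $b_d\le0$. Put $k=\min(n,d-1)$ and*

$$
a_0=-b_d,\qquad a_j=\tfrac18K_{a_{j-1}}\big(b^+_{k+1-j}\big)\quad(j=1,\dots,k).
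$$

*Then the minimum of $\operatorname{Tr}BY_n$ over all states $\rho$ and all observables $0\le A_1,\dots,A_n\le1$ is $-a_k$. It is attained by a pure state and projection operators.*

For $n=1$ this is a two-matrix bound of Strang's type [11].

*Proof of the lower bound.* The operator $Y_n$ is linear in each $A_j$, and $A_j$ is a convex combination of projection operators. We may thus assume that every $A_j$ is a projection operator.

Let $\mathcal S_m$ be the set of Hermitian $X$ with $C(X)\le1$ which have at most one positive eigenvalue and at most $\min(m,d-1)$ negative ones. Every state lies in the convex hull of $\mathcal S_0$. We claim that $J_P$ maps $\mathcal S_m$ into the convex hull of $\mathcal S_{m+1}$.

Let $X\in\mathcal S_m$ and $X'=J_P(X)$. By Fact 4, $C(X')\le1$. The quadratic form of $X'$ vanishes on $\ker X$, which has codimension at most $m+1$. Hence $X'$ has at most $m+1$ negative eigenvalues. It is not negative definite, since either $P=1$ and $X'=X$, or its quadratic form vanishes on $\ker P\ne0$.

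If $X'$ has no positive eigenvalue, it belongs to $\mathcal S_{m+1}$. Otherwise let $X'_-$ be its negative part and $v_i$ its eigenvectors. Then

$$
X'=\sum_{\lambda_i'>0}\frac{\lambda_i'}{y'}\Big(y'|v_i\rangle\langle v_i|-X'_-\Big).
$$

Each operator in parentheses has the same value of $C$ as $X'$ and belongs to $\mathcal S_{m+1}$. This proves the claim, and so $Y_n$ lies in the convex hull of $\mathcal S_n$.

Take $X\in\mathcal S_n$. List the moduli of its negative eigenvalues as $z_1\le\dots\le z_k$, adding zeros if necessary. Von Neumann's trace inequality gives

$$
-\operatorname{Tr}BX\le a_0y+\sum_{j=1}^kb^+_{k+1-j}z_j .
$$

Put $u_0=y$ and $u_j=K_{z_j}(u_{j-1})$. By (8),

$$
a_{j-1}u_{j-1}+b^+_{k+1-j}z_j\le a_ju_j .
$$

Summing over $j$ yields $-\operatorname{Tr}BX\le a_ku_k=a_kC(X)\le a_k$.

*Proof of attainment.* We work backwards in time from $B_0=B$. Let $e_1,\dots,e_d$ be orthonormal eigenvectors of $B$. Suppose that $B_{j-1}$ has the following two properties, which hold for $j=1$ with $v=e_d$.

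- The vectors $e_1,\dots,e_{k+1-j}$ are eigenvectors with their original eigenvalues.
- There is a unit eigenvector $v$ orthogonal to them, with eigenvalue $-a\le-a_{j-1}$.

Write $e=e_{k+1-j}$ and $b=b_{k+1-j}$. If $b\le0$, then $a_j=a_{j-1}$, and we take $Q_j=1$ and $B_j=B_{j-1}$. Otherwise let $\gamma$ attain the maximum in the definition of $K_a(b)$, and put

$$
|\chi_\pm\rangle=\sqrt{\frac{1+\gamma}2}\,|v\rangle\pm\sqrt{\frac{1-\gamma}2}\,|e\rangle,\qquad
Q_j=|\chi_+\rangle\langle\chi_+|+1-|v\rangle\langle v|-|e\rangle\langle e| .
$$

The operator $B_j=J_{Q_j}(B_{j-1})$ agrees with $B_{j-1}$ on the orthogonal complement of the plane of $v$ and $e$. In that plane,

$$
\langle\chi_-|B_j|\chi_-\rangle=-\frac\gamma2\big[(1+\gamma)a+(1-\gamma)b\big]=-\tfrac18K_a(b)\le-a_j .
$$

The plane therefore contains an eigenvector of $B_j$ with eigenvalue at most $-a_j$, and the induction continues.

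After $k$ steps we pre-select the last such eigenvector and measure $Q_k,\dots,Q_1$ in this order. The remaining $n-k$ observables are the identity. This gives $\operatorname{Tr}BY_n\le-a_k$. ∎

Let $B=E$ be a projection operator of rank $r$, with $1\le r<d$. Since $K_0(0)=0$ and $K_c(1)=(1+c)^2/(1-c)$ for $c\le1/3$, the recursion reduces to (2). We obtain the sharp bound

$$
\boxed{\;p\,w_n\ge-c_{\min(n,r)}\;}\tag{15}
$$

The map in (2) is increasing on $[0,1/3]$ and fixes $1/3$, and

$$
c_{j+1}-c_j=\frac{(1-3c_j)^2}{8(1-c_j)} .
$$

Hence $c_j$ increases strictly to $1/3$. For $\epsilon_j=1-3c_j$ the same formula gives $1/\epsilon_{j+1}-1/\epsilon_j\to9/16$, so that $1/3-c_j\sim16/(27j)$.

### 4.2. A Given Pre-selection and Success Probability

In Ref. [3] the pre-selected state and the success probability are prescribed. The bound $-c_r/p$ remains the best possible one under this constraint.

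**Fact 6.** *Fix a pure state $|\psi\rangle$ and a projection operator $E$ of rank $r<d$, with $p=\langle\psi|E|\psi\rangle>0$. Let $w_n^{\min}$ be the minimum of $w_n$ over $A_1,\dots,A_n$.*

*(a) For every $r$, $w_1^{\min}$ is given by (1).*

*(b) If $r=1$ and $p\le1/2$, then $w_n^{\min}=-1/(8p)$ for every $n\ge2$.*

*(c) For all $r$ and $p$ and every $n>r$,*

$$
-c_r\le p\,w_n^{\min}\le-c_r+\frac{11}{n-r}.
$$

*Proof.* (a) We have $pw_1=\operatorname{Tr}A_1J_E(|\psi\rangle\langle\psi|)$. Its minimum is the negative eigenvalue in (4) with $\gamma=\sqrt p$.

The lower bounds in (b) and (c) follow from (15). For the constructions we write $|\alpha\rangle$ for the real unit vector at the angle $\alpha$ from $|\psi\rangle$ in a suitable plane.

(b) Choose the plane so that $E=|\xi\rangle\langle\xi|$ with $\cos^2\xi=p$. Let $A_1$ and $A_2$ project onto $|\theta_1\rangle$ and $|\xi+\theta_2\rangle$, where

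$$
\theta_2-\theta_1=\pi-2\xi,\qquad\cos(\theta_1+\theta_2)=2p .
$$

With $\gamma_i=\cos\theta_i$ we have $2\gamma_1\gamma_2=2p-\cos2\xi=1$.

The operators $J_{A_1}(|\psi\rangle\langle\psi|)$ and $J_{A_2}(E)$ have the eigenvalues $\gamma_i(\gamma_i\pm1)/2$ in the plane. The upper sign belongs to $|\theta_1/2\rangle$ and $|\xi+\theta_2/2\rangle$, respectively, and these two vectors are orthogonal. The trace of the product of the two operators is therefore

$$
pw_2=\tfrac12\gamma_1\gamma_2(\gamma_1\gamma_2-1)=-\tfrac18 .
$$

For $n>2$ we add identity operators.

(c) Let $|\psi_*\rangle$ be an optimal state of Fact 5 for $r$ measurements. We use the first $M=n-r$ measurements to drag $|\psi\rangle$ to $|\psi_*\rangle$, adapting the dragging by projective measurements of Ref. [15].

Up to a phase, $|\psi_*\rangle=|\theta\rangle$ with $0\le\theta\le\pi/2$. Put $\delta=\theta/M$ and let $A_l$ project onto $|l\delta\rangle$ for $l\le M$. In the basis $|l\delta\rangle,|l\delta+\pi/2\rangle$,

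$$
Y_l=\begin{pmatrix}\mu_l&\nu_l\\\nu_l&0\end{pmatrix},\qquad
\begin{aligned}\mu_{l+1}&=\mu_l\cos^2\delta+\nu_l\sin2\delta,\\ 2\nu_{l+1}&=\nu_l\cos2\delta-\mu_l\sin\delta\cos\delta,\end{aligned}
$$

with $\mu_0=1$ and $\nu_0=0$. The trace norm gives $|\mu_l|\le1$. By induction $|\nu_l|\le\delta$, and so $\mu_{l+1}\ge\mu_l-3\delta^2$. Hence

$$
\big\|Y_M-|\psi_*\rangle\langle\psi_*|\big\|_1\le3M\delta^2+2\delta\le\frac{3\pi^2/4+\pi}{M}<\frac{11}M .
$$

The $r$ optimal measurements which follow do not increase this error. ∎

For small $p$, the most negative value of a single measurement is of order $p^{-1/2}$. A second measurement changes the order to $p^{-1}$, and no number of measurements changes it further.

## 5. Hardy's Setting

In Hardy's setting [2, 3] a positron and an electron each traverse an interferometer with an inner arm $I$, an outer arm $O$, a dark port $D$ and a bright port $B$. The pre-selected state is

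$$
|\psi\rangle=\frac{|I_pO_e\rangle+|O_pI_e\rangle+|O_pO_e\rangle}{\sqrt3}.
$$

The outcomes $D_pD_e$, $D_pB_e$ and $B_pD_e$ each have probability $1/12$. For $D_pD_e$, the path $O_pO_e$ has the well-known weak value $-1$.

Let us allow arbitrary projection operators on the four-dimensional path space, including non-local ones. Fact 6 gives the following table.

| Post-selection | Rank | Probability | Minimum for one measurement | Infimum over all sequences |
|---|---|---|---|---|
| Both dark ports | 1 | $1/12$ | $(1-\sqrt{12})/2\approx-1.23$ | $-12c_1=-3/2$ |
| The dark port $D_p$ | 2 | $1/6$ | $(1-\sqrt6)/2\approx-0.72$ | $-6c_2\approx-1.08$ |
| At least one dark port | 3 | $1/4$ | $-1/2$ | $-4c_3\approx-0.85$ |

The value $-3/2$ is attained with two measurements. In the last two rows, a limit of $-1/8$ on $pw_n$ would allow only $-3/4$ and $-1/2$. Sequences go beyond these values because the post-selection has higher rank.

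## 6. Spin Case

We finally consider a spin with $d$ levels and discard no runs. The mean product of the pointer readings is then $\operatorname{Tr}Y_n$, which is the quantity in the conjecture of Ref. [8].

**Fact 7.** *For $n\ge1$, the minimum of $\operatorname{Tr}Y_n$ over all states and all sequences of $n$ projection operators in dimension $d$ is $-c_{\min(n,d)-1}$.*

*Proof.* Identity operators can be deleted from the sequence. If nothing remains, the trace is $1$, and if some operator is zero, the trace is $0$. Otherwise let $E$ be the last operator. Its rank is at most $d-1$, and at most $n-1$ operators precede it. Since $\operatorname{Tr}J_E(X)=\operatorname{Tr}EX$, the bound follows from (15). Fact 5 shows that it is attained with $E$ of rank $d-1$. ∎

The first few minima are as follows.

| | $n=2$ | $n=3$ | $n\ge4$ |
|---|---|---|---|
| Spin $1/2$ | $-1/8$ | $-1/8$ | $-1/8$ |
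| Spin $1$ | $-1/8$ | $-81/448$ | $-81/448$ |
| Spin $3/2$ | $-1/8$ | $-81/448$ | $-279841/1315328$ |

The conjecture is thus true for a spin $1/2$. By (15) it is also true in any dimension if the last projection operator has rank one. In general it fails whenever $n,d\ge3$.

The smallest counterexample can be checked directly. In a basis $|0\rangle,|1\rangle,|2\rangle$ of a spin $1$, put

$$
|\chi_\pm\rangle=\frac{\sqrt{23}\,|0\rangle\pm\sqrt5\,|2\rangle}{\sqrt{28}},\qquad|\eta_\pm\rangle=\frac{\pm|0\rangle+\sqrt3\,|1\rangle}2 .
$$

Pre-select $|\chi_-\rangle$ and measure

$$
A_1=|\chi_+\rangle\langle\chi_+|,\qquad A_2=|\eta_+\rangle\langle\eta_+|+|2\rangle\langle2|,\qquad A_3=|\eta_-\rangle\langle\eta_-|+|2\rangle\langle2| .
$$

Then $J_{A_2}(A_3)=\operatorname{diag}(-1/8,\,3/8,\,1)$, and

$$
\operatorname{Tr}Y_3=\langle\chi_-|\chi_+\rangle\,\langle\chi_+|J_{A_2}(A_3)|\chi_-\rangle=\frac9{14}\Big(-\frac{23}{224}-\frac5{28}\Big)=-\frac{81}{448}<-\frac18 .
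$$

Temporal correlations of projective measurements are known to witness the dimension of a system [16]. Fact 7 gives a sharp witness of this kind for weak measurements. Within the model of Sect. 2, a mean product below $-c_{d-1}$ requires more than $d$ levels. This holds for any number of measurements, any coupling strengths and any unitary evolution between them.

## 7. Summary

We have found a function of the spectrum which cannot increase under the Jordan product with a projection operator. It determines the most negative mean product of pointer readings for any number of weak measurements and any final observable which is not positive definite. For a post-selection of rank $r$ the sharp bound is $pw_n\ge-c_{\min(n,r)}$, and $-c_r/p$ is the infimum over all sequences for every prescribed pure pre-selected state. Without post-selection the minimum is $-c_{\min(n,d)-1}$, so the conjectured universal bound $-1/8$ must be replaced by $-1/3$.

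When both the length of the sequence and the success probability are prescribed, we have obtained the exact minimum for $n=1$ and for pure pre- and post-selected states with $p\le1/2$. For the other cases with $n>r$, Fact 6 determines $pw_n^{\min}$ to within $11/(n-r)$. A closed formula for all $n$ and $p$ remains open.
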